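\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ssb}[1]{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection. #1.}\quad}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\def\cW{{\cal W}}
\def\bC{{\mathbb C}}
\def\gg{{\mathfrak g}}
\def\gk{{\mathfrak k}}
\def\sP{{\sf P}}
\def\pa{\partial}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ze{\zeta}
\def\De{\Delta}
\def\Ver{{\rm Ver}}
\def\Irr{{\rm Irr}}
\def\Sym{{\rm Sym}}
\def\ad{{\rm ad}}
\def\gr{{\rm gr}}

\begin{document}

\noindent{\LARGE\bf From conformal to locally conformally covariant quantum field theory: The coupling to the metric and the primary fields.\par}

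\bigskip
\noindent Claude. Autonomous unpublished manuscript

\bigskip
{\small\noindent{\bf Abstract}.
We show that ordinary conformal invariance implies local conformal covariance. We start from a unitary conformal field theory on Minkowski spacetime of dimension $d\ge3$, with a stress tensor and time-ordered products, and without conserved higher-form currents. No Lagrangian is assumed. For $d\le5$ we prove that the theory can be coupled to an arbitrary metric $\eta+h$, to all orders in $h$, so that diffeomorphism and Weyl invariance hold up to a c-number anomaly. This coupling is unique up to a phase. For $d\geq 6$, free scalars aside, the only possible obstruction is a logarithmic violation of rigid scale invariance at one of finitely many orders. We then study the Weyl transformation law of primary fields of arbitrary dimension and spin. In the absence of free scalars, each of them extends to a conformally covariant field up to the logarithmic mixing seen by rigid dilations and up to a c-number. The c-number vanishes unless the twist is an integer not exceeding $2d-2$. In three dimensions it can occur only for a vector of dimension four.\par}

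\section{Introduction}

In the approach of Brunetti, Fredenhagen and Verch \cite{BFV}, a quantum field theory is given on all spacetimes at once, and its fields are natural transformations. Pinamonti \cite{P} extended this picture by admitting conformal embeddings as morphisms. He proved that the Wick powers of the free scalar field in four dimensions, suitably renormalized, are covariant under these morphisms, and he pointed out the analogy with the primary fields of conformal field theory. Fields with derivatives and other dimensions were left open.

There are thus two notions of a conformal theory. The ordinary one asks for invariance under $SO(d,2)$ on Minkowski spacetime. The one of \cite{P} asks for covariance under all Weyl rescalings of all metrics. The second implies the first. The converse is used whenever a conformal field theory is placed on a curved background, but it is not automatic. For instance $\Box^3$ in four dimensions has no Weyl covariant version \cite{Graham,KM}.

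The closest earlier work is that of Farnsworth, Luty and Prilepina \cite{FLP}. They assume that a unitary theory has already been coupled to the metric. By listing the possible curvature terms, they argue that it can be made Weyl invariant, up to anomalies, if $d\le10$. They treat in the same way the fields of low dimension and spin. They name the transformation law of general fields as the main open question, and leave it open even on conformally flat backgrounds. For Lagrangian perturbations of the free scalar field, the coupling to the metric was constructed by Hollands and Wald \cite{HW05}, and its Weyl anomaly was analysed by Fr\"ob and Zahn \cite{FZ}.

Here we start from the theory on Minkowski spacetime alone. Theorem \ref{coupling} constructs the Weyl invariant coupling to the metric, proves its uniqueness for $d\le 5$, and identifies the only possible obstruction in higher dimensions. Proposition \ref{content} extends all local fields to the curved metric. Theorem \ref{primaries} gives the Weyl transformation law of primaries of every dimension and spin, for every $d\geq3$. The coupling is a formal power series in the perturbation of the metric, and we claim nothing about its convergence. The transformation laws are polynomial in the curvature, and Theorem \ref{primaries} applies equally to theories defined on all globally hyperbolic spacetimes.

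The tools have a long history. We use the causal induction of Epstein and Glaser \cite{EG}, the consistency condition of Wess and Zumino \cite{WZ}, and the cohomological form of the Noether procedure \cite{BBH,BH}. We also use conformal normal scales \cite{LP} and the Weyl covariant derivative in the form of \cite{Boulanger}. Infinitesimal characters and Casimir operators were applied to curved analogues of linear operators in \cite{ES,CS}. What replaces the enumeration of curvature terms is a consequence of unitarity. Apart from the identity and the higher-form currents, a unitary conformal multiplet obeys at most one differential equation, and that equation obeys no further identity. This fact removes operator-valued anomalies both from the coupling and from the fields.

The rest of this section fixes the framework. The second section is devoted to the coupling to the metric and the third to the local fields. The fourth contains examples and a list of what remains open. The representation theory is collected in the appendix.

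\ssb{Conformal multiplets}\label{multiplets}
Throughout, $d\ge3$ and $\gg=\mathfrak{so}(d,2)$, with generators $\pa_a$, $M_{ab}$, $D$, $K_a$. By a {\bf module} we mean a complex $\gg$-module on which $D$ is diagonalizable with real eigenvalues, called dimensions. We require that the vectors of dimension below any bound span a finite sum of tensor representations of the Lorentz algebra. The operators $\pa_a$ raise the dimension by one and the $K_a$ lower it by one.

An irreducible Lorentz multiplet of dimension $\De$ and type $\rho$ has {\bf weight} $\la=(\De,\rho)$. It is {\bf primary} if it is annihilated by all $K_a$. Let $\ell_1\ge\dots\ge|\ell_r|$, with $r=[d/2]$, be the highest weight of $\rho$. The {\bf twist} is $\tau=\De-\ell_1$. The {\bf height} $p$ is the number of indices $i$ with $|\ell_i|=\ell_1$. A primary $O$ of weight $\la$ freely generates the module $\Ver(\la)=\bC[\pa]\otimes\rho$, whose irreducible quotient we call $\Irr(\la)$.

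We use the classification of the unitary modules $\Irr(\la)$ \cite{EHW} and of their defining relations \cite{EJ}. Besides the trivial module there are two kinds. Put $\De_0=d/2-1$ for scalars and $\De_0=\ell_1+d-p-1$ otherwise.
\begin{itemize}
\item[(i)] The {\bf long} multiplets have $\De>\De_0$. Here $\Irr(\la)=\Ver(\la)$.
\item[(ii)] The {\bf short} multiplets have $\De=\De_0$. Here $\Irr(\la)$ is the quotient of $\Ver(\la)$ by one equation $EO=0$ and its derivatives. For a scalar $E=\Box$. Otherwise $E$ is the divergence which lowers $|\ell_p|$ by one.
\end{itemize}
A short scalar is a {\bf free scalar}. The other short multiplets are {\bf ordinary currents} if $p=1$ and {\bf higher-form currents} if $p\ge2$. The stress tensor and all symmetric conserved currents are ordinary. There are no higher-form currents for $d=3$, and for $d=4$ they are the free fields of helicity at least one.

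For an ordinary current, the symbol of the formal adjoint $E^*$ at a covector $k$ is the Cartan product with $k$. A Cartan product of nonzero vectors is nonzero, being a product of sections of line bundles on the flag variety. Hence this symbol is injective for every complex $k\ne0$.

\ssb{Conformal field theories on Minkowski spacetime}
Let $\ze=(\xi,\si)$ consist of a vector field and a function. It acts on a metric $g=\eta+h$ by
\begin{equation}\label{gauge}
\de_\ze=\de^0_\ze+\de^1_\ze,\qquad
\de^0_\ze h={\cal L}_\xi\eta+2\si\eta,\qquad
\de^1_\ze h={\cal L}_\xi h+2\si h .
\end{equation}
We identify $\gg$ with the space of pairs $\ka$ such that $\de^0_\ka h=0$.

\begin{definition}\label{cft}
A {\bf conformal field theory} is a $\gg$-covariant Wightman theory with a space $V$ of tensor fields, closed under adjoints, which has the following properties.
\begin{itemize}
\item[(C1)] $V$ is a module. It is a direct sum of unitary modules $\Irr(\la)$, and the trivial one occurs once, as the identity.
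\item[(C2)] There are time-ordered products $\cT(L_1,\dots,L_n)$ of $V$-valued test functions. These are symmetric operator-valued distributions on a common invariant domain, and $\cT(L)=\int L$ is the smeared field. They factorize when no support in one group of arguments meets the causal past of the other group. Multiples of the identity factor out of them, and $\sum_n i^n\cT(L,\dots,L)/n!$ is unitary for real $L$. They are Poincar\'e covariant, and covariant under dilations up to polynomials in the logarithm of the scale.
\item[(C3)] Contact terms are fields. Consider a finite sum of time-ordered products, multilinear in test functions $f_1,\dots,f_n$, whose arguments are $V$-valued polynomials in the $f_i$ and their derivatives. If it is supported on the total diagonal, it is the integral of one such polynomial.
\item[(C4)] $V$ contains a real symmetric traceless conserved primary $T^{ab}$ which generates $\gg$. That is, for $\ka\in\gg$ and a test function $\chi$ equal to one near a closed double cone containing the supports of the $L_i$,
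\begin{equation}\label{charge}
\tfrac i2\,\cT\big((\de^0_{\chi\ka}h)_{ab}T^{ab},L_1,\dots,L_n\big)=-\ad_\ka\,\cT(L_1,\dots,L_n).
\end{equation}
Here $\ad_\ka$ is the commutator with the generator, normalized by $\ad_\ka\int h\cdot T=\int(\de^1_\ka h)\cdot T$.
\end{itemize}
\end{definition}

The tensor $\de^0_{\chi\ka}h$ vanishes near the double cone. By causal factorization, the left side of (\ref{charge}) is therefore the usual commutator with a local charge. Condition (C3) says that no relatively local field has been left out of $V$. For free fields these properties follow from \cite{EG,Epstein}. In general they are the standard hypotheses of conformal perturbation theory, and we take them as the definition.

One may always replace $V$ by its invariants under a compact group of internal symmetries of $\cT$ and $T$. A free scalar or a Maxwell field is removed in this way by its change of sign. Hypotheses which exclude certain multiplets need then be checked only on the neutral fields.

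\section{The coupling to the metric}

A {\bf jet polynomial} is a polynomial in $h$, in some parameters $\ze$, and in finitely many of their derivatives. We give dimension $0$ to $h$ and $\si$, dimension $-1$ to $\xi$, and dimension $1$ to each derivative. A {\bf local functional} is the integral of a $V$-valued jet polynomial without constant term, and its dimension is that of the integrand. It is a {\bf c-number} if only the identity of $V$ occurs. The tensor $h$ always has compact support.

\ssb{The Ward identity}
\begin{definition}
A {\bf coupling} is a formal series $L(h)=\frac12h_{ab}T^{ab}+L_2+L_3+\dots$, where $L_n$ is a real Lorentz invariant $V$-valued jet polynomial of degree $n$ in $h$ and of dimension $d$. Its scattering operator is $S(h)=\sum_k i^k\,\cT(L(h),\dots,L(h))/k!$. The coupling is {\bf conformal} if there is a formal series $a(\ze;h)$ of real c-numbers, linear in $\ze$, such that
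\begin{equation}\label{ward}
R(\ze;h):=\de_\ze S(h)-i\,a(\ze;h)\,S(h)=0
\end{equation}
for all compactly supported $\ze$. It is {\bf covariant} if this holds for $\si=0$.
\end{definition}

The series $a$ contains the usual trace and gravitational anomalies. We say that (\ref{ward}) holds {\bf to order $n$} if $R$ has no term of degree less than $n$ in $h$. This involves only $L_1,\dots,L_n$. It holds to order one with $a=0$, because $T$ is conserved and traceless.

For an expression $A$ which is multilinear and antisymmetric in $q$ parameters, put
$$
(sA)(\ze_0,\dots,\ze_q)=\sum_j(-1)^j\de^0_{\ze_j}A(\ze_0,\dots,\widehat{\ze_j},\dots,\ze_q).
$$
For an operator-valued functional $\Phi(h)$ put $\ka\cdot\Phi=\de^1_\ka\Phi-\ad_\ka\Phi$. Thus $\ka\cdot\Phi=0$ expresses the covariance of $\Phi$ under $\ka\in\gg$.

\begin{lemma}\label{defect}
Suppose that (\ref{ward}) holds to order $n\ge1$, with $a$ of degree less than $n$. Then the term of degree $n$ in $R$ is $iA(\ze;h)$, where $A$ is a real Lorentz invariant local functional of dimension $d$. Moreover $sA$ is a c-number, and for $\ka\in\gg$
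\begin{equation}\label{rigid}
\ka\cdot S=i\,a(\ka)S+iA(\ka)+O(h^{n+1}).
\end{equation}
In particular $A(\ka)=0$ on the Poincar\'e algebra, and on all of $\gg$ if $n=1$. The same holds for the identity with $\si=0$, with $\gg$ replaced by the Poincar\'e algebra.
\end{lemma}
\begin{proof}
After polarization, the term in question is a distribution in $n+1$ points. If these are not all equal, a spacelike hyperplane separates them into two nonempty groups. Let $h_1$ lie on the later side and $h_2$ on the earlier side. Then $S(h_1+h_2)=S(h_1)S(h_2)$. If $\ze$ lies on the later side, it follows that $R(\ze;h_1+h_2)=R(\ze;h_1)S(h_2)$, and the other case is analogous. The multilinear part of the right side contains $R$ only in degrees less than $n$, so it vanishes.

By (C3), $A$ is therefore a local functional. It is Lorentz invariant by (C2). It has dimension $d$, since dilations act diagonalizably on local functionals. It is real because $S^*R=S^*\de_\ze S-ia$ is antihermitian.

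The commutator $[\de_\ze,\de_{\ze'}]$ is a variation $\de_{\ze''}$ of the same form. Applying this relation to $S$ gives
$$
wS+\de_\ze R(\ze')-\de_{\ze'}R(\ze)=O(h^n),
$$
where $w$ is a series of c-numbers. The terms of degree less than $n-1$ show that $w$ vanishes in those degrees. The term of degree $n-1$ then shows that $sA$ is a c-number.

Finally take $\ze=\chi\ka$ as in (C4), with a double cone containing the support of $h$. Where $\de^0_\ze h\ne0$ we have $h=0$, so only the linear term of $L$ contributes to $\de^0_\ze S$. Then (\ref{charge}) gives $\de_\ze S=\ka\cdot S$, which is (\ref{rigid}). For $\ka$ in the Poincar\'e algebra $\ka\cdot S=0$, hence $a(\ka)=0$ and $A(\ka)=0$. For $n=1$ we have $a=0$ and $\ka\cdot\int h\cdot T=0$ for every $\ka\in\gg$.
\end{proof}

\ssb{Local functionals with values in a unitary multiplet}
In this subsection the parameters are either all pairs $\ze$, and then $\gk=\gg$, or those with $\si=0$, and then $\gk$ is the Poincar\'e algebra. An expression is {\bf basic} if it vanishes whenever one parameter belongs to $\gk$.

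Let $\cW$ be the space of linear jet polynomials in $h$ which are annihilated by all $\de^0_\ze$. It is spanned by the derivatives of the linearized Weyl tensor if $d\ge4$, and of the linearized Cotton tensor if $d=3$. Its elements have integer dimension at least two. Evaluating them at the origin and letting $\ka$ act by $\de^1_\ka$ makes $\cW$ a module.

\begin{lemma}\label{poincare}
A basic $s$-closed jet polynomial with $q\ge1$ parameters is $s$ of a basic one. The $s$-closed jet polynomials with no parameter form $\Sym\,\cW$ if $\gk=\gg$. In the other case they are the polynomials in the linearized curvature and its derivatives.
\end{lemma}
\begin{proof}
The linear map $\ze\mapsto\de^0_\ze h$ between jets at a point has kernel $\gk$, because $d\geq3$. It preserves a grading with finite-dimensional pieces. Choose a graded complement to its image. The basic jet polynomials are then the polynomial differential forms on the image, depending polynomially on the complement, and $s$ is the exterior derivative. The assertions follow from the Poincar\'e lemma.
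\end{proof}

By integration by parts, a local functional with values in the multiplet of a primary $O\neq 1$ has the form $\int O\cdot b$, where $b$ is a tensor of jet polynomials.

\begin{lemma}\label{presentation}
Consider jet polynomials without constant term, whose coefficients may depend polynomially on $x$. If $O$ is long, then $\int O\cdot b$ vanishes identically only for $b=0$. If $O$ is short, it vanishes exactly when $b=E^*\alpha$ for some $\alpha$. For an ordinary current or a free scalar, $E^*\alpha=0$ implies $\alpha=0$.
\end{lemma}
\begin{proof}
A $V$-valued jet polynomial whose integral vanishes is a total derivative. To see this, polarize it and remove all derivatives from the first argument. What remains gives a relation $\sum_ic_i(x)O_i(x)=0$ among linearly independent fields, with smooth $c_i$. Conjugating by translations we obtain $\sum_ic_i(y)O_i(x)=0$ for all $y$, so that $c_i=0$.

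The quotient by total derivatives is a right exact functor of the multiplet. For $\Ver(\la)$ this quotient is the space of coefficients $b$. The first two claims now follow from (i) and (ii) of Subsection \ref{multiplets}.

For the last claim, polarize $\alpha$ and keep the terms with the largest number of derivatives. They form a polynomial in $x$ and in momenta $k_1,\dots,k_m$, with $m\ge1$. On it $E^*$ acts by its symbol at $k_1+\dots+k_m$, which is generically injective.
\end{proof}

\begin{proposition}\label{exact}
Suppose that $V$ contains no higher-form current, and consider local functionals with no c-number part.
\begin{itemize}
\item[(a)] If $A(\ze;h)$ has degree $n\ge1$ in $h$, is basic and satisfies $sA=0$, then $A=sB$ for a local functional $B$.
\item[(b)] If $\gk=\gg$ and $B(h)$ has degree $n\ge2$ with $sB=0$, then $B=\sum_O\int O\cdot b_O$, where the components of $b_O$ lie in $\Sym^n\cW$.
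\end{itemize}
\end{proposition}
\begin{proof}
We treat one multiplet at a time. For a long multiplet both statements reduce to Lemma \ref{poincare}. So let $O$ be short. Then $E^*$ is injective.

(a) Write $A=\int O\cdot b$. For $\ka\in\gk$ we have $b(\ka;h)=E^*\alpha_\ka(h)$ with a unique $\alpha_\ka$. By uniqueness, $\alpha_\ka$ is linear in $\ka$ and covariant under translations. Its value at $x$ is therefore a fixed polynomial in the jets of $\ka$ and $h$ at $x$. Extend this polynomial linearly from the jets of $\gk$ to all jets $\ze$, and call the result $\alpha$. After replacing $b$ by $b-E^*\alpha$, which does not change $A$, we may assume that $b$ itself is basic.

From $sA=0$ we get $sb=E^*\beta$. Since $sb$ is basic and closed, and $E^*$ is injective, $\beta$ is basic and closed. By Lemma \ref{poincare}, $\beta=s\alpha'$ with $\alpha'$ basic. Then $b-E^*\alpha'$ is basic and closed, so it equals $sb'$ for some $b'$. Take $B=\int O\cdot b'$.

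(b) Write $B=\int O\cdot b$, so that $sb=E^*\alpha$. For $\ka\in\gg$ we have $E^*\alpha(\ka;h)=0$, and $\alpha(\ka;h)$ has degree $n-1\ge1$. Hence $\alpha$ is basic. It is also closed, so $\alpha=s\gamma$. The coefficient $b-E^*\gamma$ represents $B$ and is $s$-closed.
\end{proof}

\ssb{Existence and uniqueness of the conformal coupling}
\begin{theorem}\label{coupling}
Consider a conformal field theory in dimension $d\ge3$ without higher-form currents.
\begin{itemize}
\item[(a)] It has a covariant coupling.
\item[(b)] Suppose that no primary other than the identity has dimension in $\{d-4,d-5,\dots\}$. This is automatic for $d\le5$. Then the theory has a conformal coupling. Its scattering operator is unique up to a factor $e^{ic(h)}$, with $c$ a series of c-numbers.
\item[(c)] Suppose instead that there is no free scalar, and that (\ref{ward}) holds to order $n$. Then it can be made to hold to order $n+1$ by changing $L_n$, $L_{n+1}$ and $a$, unless the rigid dilation $\ka_D$ satisfies
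\begin{equation}\label{log}
\ka_D\cdot S=i\,c(h)\,S+i\sum_{O\ne1}\int O\cdot b_O+O(h^{n+1}),\qquad b_O\in\Sym^n\cW,
\end{equation}
with a c-number $c$ and a nonzero sum. This can happen only for $2\le n\le(d+2)/4$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that (\ref{ward}) holds to order $n$, and let $A$ be as in Lemma \ref{defect}. Its c-number part can be added to $a$, so we work modulo c-numbers. Then $sA=0$.

If $A$ is basic, Proposition \ref{exact}(a) gives $A=sB$. By complete reducibility we may take the integrand of $B$ real, Lorentz invariant, of degree $n+1$ and of dimension $d$. Subtracting it from $L_{n+1}$ establishes (\ref{ward}) to order $n+1$. By Lemma \ref{defect}, this proves (a), and also the step $n=1$ of (b) and (c).

Let now $n\ge2$, and let $\ka_a$ be the special conformal transformations. We have to deal with $A(\ka_D)$ and $A(\ka_a)$. The equation $sA(\ka,\ze)=0$ says that every $A(\ka)$ is $s$-closed. Under an infinitesimal translation, $A(\ka)$ changes by the value of $A$ on the commutator of $\ka$ with that translation. Since $A$ vanishes on the Poincar\'e algebra, $A(\ka_D)$ is translation invariant. Removing the derivatives from one argument, as in Lemma \ref{presentation}, we see that it has an integrand with constant coefficients. Proposition \ref{exact}(b) now gives
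$$
A(\ka_D)=\sum_O\int O\cdot b_O,\qquad b_O\in\Sym^n\cW \text{ of dimension } d-\De_O .
$$
If this vanishes, then $A(\ka_a)$ is translation invariant as well, and
$$
A(\ka_a)=\sum_O\int O\cdot Y_{O,a},\qquad Y_{O,a}\in\Sym^n\cW \text{ of dimension } d-1-\De_O .
$$
In both sums $d-\De_O$ is an integer not smaller than $2n\ge4$. Under the hypothesis of (b) the sums are empty, so $A$ is basic and the induction proceeds. Since $\De_O\ge d/2-1$, they are always empty for $d\le5$, and also for $n>(d+2)/4$.

To prove (c), note that $A(\ka_D)\ne0$ is the alternative (\ref{log}), by (\ref{rigid}). So assume $A(\ka_D)=0$. Ordinary currents have dimension at least $d-1$, hence every $O$ in the second sum is long. The $\ka_a$ commute, so (\ref{rigid}) gives $\ka_a\cdot A(\ka_b)=\ka_b\cdot A(\ka_a)$ modulo c-numbers. As $O$ is primary,
$$
\ka_a\cdot\int O\cdot Y=\int O\cdot\big(K_aY+\text{terms vanishing at }x=0\big).
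$$
Lemma \ref{presentation} therefore yields $K_aY_{O,b}=K_bY_{O,a}$. By Lemma \ref{shadow} of the appendix, $Y_{O,a}=K_ab'_O$ for a multiplet $b'_O$ in $\Sym^n\cW$ of weight $(d-\De_O,\rho_O^*)$. For this weight the terms depending on $x$ cancel in the last formula.

Subtract the real part of $\sum O\cdot b'_O$ from $L_n$. This term is $s$-closed, so (\ref{ward}) still holds to order $n$. Its integral is invariant under the Poincar\'e algebra and under $\ka_D$. By (\ref{rigid}) the new $A$ is basic, which proves (c).

It remains to prove uniqueness in (b). Let $S$ and $S'$ come from conformal couplings and agree in degrees less than $n$, where $n\ge2$. By causal factorization and (C3), their difference in degree $n$ is $iB$ with $B$ a local functional of dimension $d$. Comparing the two Ward identities shows that $sB$ is a c-number. By Proposition \ref{exact}(b) and the hypothesis on the dimensions, $B$ is then a c-number. Replace $S'$ by $e^{-iB}S'$ and continue.
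\end{proof}

\section{Primary fields as natural transformations}

\ssb{The local fields}
Let $\cR$ be the algebra of polynomials in the components of the curvature and of its covariant derivatives in an orthonormal frame. It is freely generated by the independent Taylor coefficients of the metric in normal coordinates, and it is graded by dimension. Let $\cR_+$ be the ideal of elements of positive dimension.

Consider a theory defined either on all globally hyperbolic spacetimes or on the formal metrics $\eta+h$, in which the observables of $g$ and of $e^{2\si}g$ are identified as in \cite{P}. For a tensor field $X_g$, we denote by $\de_\si X$ the derivative at $t=0$ of the frame components of $X_{e^{2t\si}g}$. The frame is rescaled together with the metric. The variations $\de_\si$ commute with each other.

\begin{definition}\label{fieldcontent}
A {\bf field content} is a family of generally covariant tensor fields, containing the identity, with the following properties.
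\begin{itemize}
\item[(F1)] The frame components span a free $\cR$-module $\cF$, graded by dimension and closed under $\nabla$.
\item[(F2)] For $X\in\cF$ of dimension $\De$ there is a finite expansion
$$
\de_\si X=-\si\,DX+\nabla^a\si\,K_aX+\sum_{k\ge2}\nabla^{(a_1}\cdots\nabla^{a_k)}\si\;K_{a_1\dots a_k}X ,
$$
in which the coefficient of the $k$-th derivative of $\si$ lies in $\cF$ and has dimension $\De-k$.
\item[(F3)] The space $V=\cF/\cR_+\cF$ of flat spacetime fields, with the operators induced by $\nabla_a$, $M_{ab}$, $D$, $K_a$, satisfies (C1), and $D$ acts on it by the dimension.
\end{itemize}
\end{definition}

An {\bf extension} of a multiplet $O$ in $V$ is a multiplet in $\cF$ of the same weight which projects to $O$. A field is a natural transformation of weight $\De$ in the sense of \cite{P} precisely when $\de_\si X=-\De\si X$. Its image in $V$ is then primary or zero. The properties above are essentially those postulated in \cite{FLP}. In our setting they can be proved.

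\begin{proposition}\label{content}
A conformal field theory with a conformal coupling has a field content on the metrics $\eta+h$, whose space of flat spacetime fields is the given module $V$.
\end{proposition}
\begin{proof}
Let $O$ be a tensor in $V$, and let $f$ be a test tensor density of the dual type, with $\de_\xi f={\cal L}_\xi f$. We look for a series $O+O_1(h)+O_2(h)+\dots$ of $V$-valued jet polynomials, with the Lorentz type and dimension of $O$, such that
$$
\Phi(f;h)=\sum_k\frac{i^k}{k!}\,\cT\big(f\cdot(O+O_1+\dots),L,\dots,L\big)
$$
satisfies $\de_\xi\Phi=ia(\xi)\Phi$.

Suppose that this holds in degrees less than $n\ge0$. We repeat the proof of Lemma \ref{defect}, using now that $S$ obeys (\ref{ward}) exactly. It shows that the defect in degree $n$ is a basic $s$-closed local functional. This functional has a unique form $\int f\cdot A(\xi;h)$, so the $V$-valued jet polynomial $A$ is basic and closed. By Lemma \ref{poincare} it is cancelled by a choice of $O_{n+1}$. Thus $O_g(f)=S^{-1}\Phi(f;h)$ is a generally covariant field.

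Do this for a basis of multiplets of $V$, and let $\cF$ be the $\cR$-span of the result. The term of lowest degree in $h$ of a nontrivial combination is nonzero. Hence $\cF$ is free.

Next let $X$ be $\nabla O_g$ or $\de_\si O_g$. In the second case $SX=\de_\si\Phi-ia(\si)\Phi$, up to a multiple of $\Phi(\si f;h)$ due to the frame. In both cases $SX$ is a series of time-ordered products and factorizes causally like $\Phi$. In the second case it vanishes when a spacelike hyperplane separates the arguments with $\si$ and $f$ on opposite sides, by (\ref{ward}).

The term of $X$ of lowest degree in $h$ is therefore supported on the total diagonal. By (C3) it is a $V$-valued jet polynomial in $h$, linear in the derivatives of $\si$ in the second case. By general covariance it is annihilated by all $\de^0_\xi$, so it depends on $h$ only through the linearized curvature. Subtract the corresponding covariant combination of elements of $\cF$ and derivatives of $\si$. The remainder has the same properties and a higher lowest degree. Each curvature factor has dimension at least two, so the process ends. This proves (F1) and (F2).

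Finally, let $\ka=(\xi,\si)\in\gg$. Equation (\ref{charge}) at $h=0$ gives ${\cal L}_\xi O+\de_\si O=-\ad_\ka O$, where here the variation refers to coordinate components. Evaluating this at the origin identifies $D$ and $K_a$ of (F2) with the generators acting on $V$. This proves (F3).
\end{proof}

In particular, the fields of $g$ and those of a formal Weyl rescaling of $g$ generate the same algebra in each region. By causal factorization, this algebra depends up to isomorphism only on the metric near the causal hull of the region \cite{BF}.

\ssb{Reduction to the conformal algebra}
From now on $\cF$ is an arbitrary field content. Let $\cM\subset\cF$ consist of the fields whose variation contains no derivative of $\si$ of order two or more. Put
$$
\cC=\cM\cap\cR,\qquad I=\cM\cap\cR_+,\qquad \gr^k\cM=I^k\cM/I^{k+1}\cM .
$$
Let $N$ be the difference between $D$ and the operator which multiplies by the dimension. It is $\cR$-linear and maps $\cF$ into $\cR_+\cF$. It is therefore nilpotent on the fields of each dimension. It describes the logarithmic terms in the behaviour under rigid dilations.

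\begin{lemma}\label{reduction}
The space $\cM$ is a free $\cC$-module with $\cM/I\cM=V$, and $I$ vanishes on conformally flat spacetimes. The operators $K_a$ and $N$ preserve $\cM$ and commute with each other on it. Moreover $\gr^k\cM$ is a module, isomorphic to $\Sym^k\cW\otimes V$.
\end{lemma}
\begin{proof}
Let $\sP_{ab}$ be the Schouten tensor. Let $J\subset\cR$ be the ideal generated by the tensors $\nabla_{(a_1}\cdots\nabla_{a_{k-2}}\sP_{a_{k-1}a_k)}$ with $k\ge2$. Under $g\to e^{2\si}g$, the $k$-th of these changes by $-\nabla_{(a_1}\cdots\nabla_{a_k)}\si$ plus terms containing only lower derivatives of $\si$. So, at a given point, there is exactly one jet $\si_g$ with $\si_g=0$ and $d\si_g=0$ which makes them all vanish. Its symmetrized derivatives belong to $J$.

For a jet $\si$ vanishing to second order, the series $e^{\de_\si}X$ terminates at the point, since each factor of $\si$ lowers the dimension of its coefficient. Substituting $\si=\si_g$ defines $\Pi X\in\cF$, the value of $X$ in the normal scale. The normal scale is the same for $g$ and for any rescaling of $g$ by such a jet. Hence $\Pi X\in\cM$. By construction, for $r\in\cR$,
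$$
\Pi(rX)=\Pi r\,\Pi X,\qquad \Pi J=0,\qquad \Pi X-X\in J\cF,\qquad \Pi|_\cM={\rm id}.
$$
It follows that $\cM\cong\cF/J\cF$ is free over $\cC\cong\cR/J$, and that $\cM\cap\cR_+^k\cF=I^k\cM$.

The linear parts of the generators of $J$ are independent, and they span a complement to $\cW$ in $\cR_+/\cR_+^2$. Thus $I^k/I^{k+1}=\Sym^k\cW$. A conformally flat metric has local flat scales with any prescribed first jet, so its normal scale is flat. This shows that $I$ vanishes there.

Let $X\in\cM$. Comparing coefficients in $\de_\si\de_{\si'}X=\de_{\si'}\de_\si X$ shows that $DX$ and $K_aX$ lie in $\cM$, and that $[K_a,K_b]X=0$ and $[D,K_a]X=-K_aX$. Therefore $[N,K_a]=0$.

Now put $\cD_aX=\nabla_aX+\sP_a{}^bK_bX$. With a suitable sign convention for $M_{ab}$, we have
$$
\de_\si\nabla_aX=\nabla_a\de_\si X-\si\nabla_aX+\nabla^b\si\,M_{ab}X,\qquad
\de_\si\sP_{ab}=-2\si\sP_{ab}-\nabla_a\nabla_b\si .
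$$
The second derivatives of $\si$ cancel in $\de_\si\cD_aX$. So $\cD_a$ preserves $\cM$, and
$$
[D,\cD_a]=\cD_a,\qquad [K_b,\cD_a]=M_{ab}-\eta_{ab}D .
$$
All these operators obey the Leibniz rule. They preserve $I$ for reasons of dimension. Every term of $[\cD_a,\cD_b]$ has an explicit curvature factor, so this commutator vanishes on $\gr^k\cM$, and so does $N$. On $\gr^k\cM$ we are left with the relations of $\gg$, acting on a tensor product.
\end{proof}

\ssb{The transformation law of the primary fields}
Let $Z$ be a module and $\la=(\De,\rho)$. A {\bf cocycle of weight $\la$} is a Lorentz covariant family of linear maps $Y_a$, from $\rho$ to the vectors of dimension $\De-1$ in $Z$, such that $K_aY_b=K_bY_a$. It is trivial if $Y_a=K_aX$ for a multiplet $X$ of weight $\la$. We write $H^1(Z)_\la$ for the quotient by the trivial cocycles. These spaces are studied in the appendix.

\begin{theorem}\label{primaries}
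Let $\cF$ be a field content in dimension $d\ge3$, and let $O$ be a primary in $V$ of dimension $\De$ and twist $\tau$. Then $O$ has an extension $\widetilde O$ with
\begin{equation}\label{law}
\de_\si\widetilde O=-\si\,(\De+N)\widetilde O+\nabla^a\si\;Y_a ,
\end{equation}
where $N\widetilde O$ and $Y_a$ lie in $I\cM$. In particular $\widetilde O$ is exactly covariant on conformally flat spacetimes. Furthermore:
\begin{itemize}
\item[(a)] One can achieve $Y_a=0$ unless $\tau$ is an integer with $\tau\le2d-2$.
\item[(b)] If $V$ contains no free scalar and no higher-form current, one can achieve that $Y_a$ is a curvature polynomial times the identity.
\item[(c)] Under the hypothesis of (b), if $d$ is odd and $\De>(3d-1)/2$, one can achieve $Y_a=0$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{reduction} and complete reducibility, $O$ has an extension in $\cM$. Any such extension satisfies (\ref{law}) with $Y_a=K_a\widetilde O$. This lies in $I\cM$ because $O$ is primary.

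Let $\la$ be the weight of $O$, and suppose that $Y_a\in I^k\cM$. Since the $K_a$ commute, its image in $\gr^k\cM$ is a cocycle of weight $\la$. If the cocycle is trivial, we subtract from $\widetilde O$ a multiplet in $I^k\cM$ and obtain $Y_a\in I^{k+1}\cM$. The elements of $I^k\cM$ have dimension at least $2k$. Hence we reach $Y_a=0$ in finitely many steps, provided that
\begin{equation}\label{vanishing}
H^1(\Sym^k\cW\otimes V)_\la=0\qquad\text{for all }k\ge1 .
\end{equation}

(a) Every multiplet in $\Sym^k\cW\otimes V$ has nonnegative twist. Indeed, $\ell_1$ is the largest eigenvalue of a boost generator. By the antisymmetry of the index pairs, this eigenvalue is at most $j+2$ on the $j$-th derivative of the curvature, whose dimension is $j+2$. On $V$ it is at most the dimension, by the unitarity bounds. Boost eigenvalues and dimensions both add in tensor products.

Suppose that (\ref{vanishing}) fails. By Lemma \ref{linkage}, some $\Sym^k\cW\otimes V$ contains a primary of weight $\la'$, with $\De'<\De$ and with the same entries (\ref{entries}) as $\la$. In the notation used there, there are two cases.

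If $|x'|=|x|$, then $\De'=d-\De<d/2$. A curvature term times a field other than the identity has dimension at least $d/2+1$. So $\De'$ is the dimension of an element of $\Sym^k\cW$, and $\De$ is an integer with $\De\le d-2$.

If $|x'|\ne|x|$, then $|x|$ is one of the $y'_i$ and $|x'|$ is one of the $y_i$. The first fact implies that $\De$ is an integer. Together they give $x\le y_1'$ and $x'\le y_1$. Since $\tau=x-y_1+d-1$, we obtain
$$
\tau\le\tau+\tau'\le2d-2 .
$$

(b) The subspace $\cC\subset\cM$ is invariant under all the operators considered. We run the induction in $\cM/\cC$. Its graded pieces are $\Sym^k\cW\otimes V'$, where $V'$ is a sum of long multiplets and ordinary currents. Their first cohomology vanishes by Lemma \ref{operator}. We thus reach $Y_a\in\cC$.

(c) Write $V=\bC\oplus V'$. Then (\ref{vanishing}) follows from Lemmas \ref{operator} and \ref{odd}.
\end{proof}

When $Y_a=0$, all the fields $N^j\widetilde O$ are annihilated by $K_a$. Under $g\to\Omega^2g$ the law (\ref{law}) then integrates to
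$$
\widetilde O\;\longrightarrow\;\Omega^{-\De}\sum_{j\ge0}\frac{(-\log\Omega)^j}{j!}\,N^j\widetilde O .
$$
The sum is finite, and no derivative of $\Omega$ appears. Such an extension is therefore a natural transformation in the sense of \cite{P} if and only if it scales homogeneously under rigid dilations.

\ssb{Three and four dimensions}
In these dimensions the exceptions can be narrowed down with no hypothesis on the multiplets.

\begin{corollary}\label{low}
Let $\cF$ be any field content.
\begin{itemize}
\item[(a)] For $d=3$ one can achieve $Y_a=0$ for every primary except a vector $O_b$ of dimension four. In that case $Y_{ab}$ is a constant multiple of the Cotton--York tensor.
\item[(b)] For $d=4$ one can achieve $Y_a=0$ for every scalar primary, and for every primary whose twist is not $2$, $4$, $5$ or $6$.
\end{itemize}
\end{corollary}
\begin{proof}
Suppose that (\ref{vanishing}) fails, and let $\la'$ be as in the previous proof.

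(a) The Cotton tensor has dimension three and twist one. So $\De'\ge3$ and $\tau'\ge1$, and twist one occurs only in $\cW\otimes1$. From $x>x'>0$ we get $x=y_1'$ and $x'=y_1$. Hence $\tau'=2-(x-x')$, which forces $x-x'=1$ and $\tau'=1$. Thus $\la'$ occurs in $\cW$, and it has the entries $\{3/2,5/2\}$ of the Cotton tensor. This gives $\De=4$ and $\ell_1=1$. The only elements of $I\cM$ of dimension three are the components of the Cotton tensor.

(b) Now $\De'\ge2$, so $x>x'\ge0$, and $x'$ equals $y_1$ or $y_2$. In the first case $\tau=x-y_1+3\ge4$. In the second case $x$ and $y_1$ are the two distinct numbers $y'_i$, so $\tau\ne3$. The inequality $x>y_2$ excludes the identity and the free fields, which are the unitary multiplets of twist $0$ and $1$. With Theorem \ref{primaries}(a), this leaves the stated twists.

If $O$ is a scalar, Lemma \ref{linkage} shows that $\la'$ is a symmetric tensor, so $y_2'=0$. Since $(y_1,y_2)=(1,0)$, we get $x'=1$, that is $\De'=3$. A primary of dimension three cannot lie in $\cW$, whose entries are $\{3,2,0\}$. Nor can it be the Weyl tensor times a free scalar, since that is not a symmetric tensor. There are no other possibilities.
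\end{proof}

\section{Final comments}

The Wick polynomials of the conformally coupled scalar field \cite{HW01} are the basic example of a field content on all globally hyperbolic spacetimes. A basis is given by the monomials in the traceless symmetrized derivatives of $\varphi$. Their Weyl variation is a contraction with the variation of the Hadamard parametrix, whose Taylor coefficients are polynomial in the curvature and in the derivatives of $\si$. Theorem \ref{primaries} thus applies to the fields with derivatives and to the dimensions left open in \cite{P}. The even polynomials other than the identity have twist at least $d-2$, so part (b) covers all even primaries. In four dimensions, $Y_a$ can be removed for every scalar primary and for every primary of degree at least seven in $\varphi$.

The correction terms in (\ref{law}) cannot be dropped in general. The familiar example is the stress tensor in four dimensions, whose anomalous transformation law contains the Weyl tensor \cite{Page}.

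Several questions remain. We have assumed (C2)--(C4) rather than derived them from the Wightman axioms, and we have not summed the series in $h$. Higher-form currents were excluded in Theorem \ref{coupling}, because for them the consistency condition allows operator-valued anomalies, of the kind which underlies the two-group symmetries of \cite{CDI}. We do not know whether the obstruction (\ref{log}) occurs in some unitary theory with $d\ge6$. Finally, in even dimensions we have confined the c-number terms $Y_a$ to a finite range of twists, but we have not listed them.

\appendix
\section{Some cohomological computations}

\ssb{Infinitesimal characters}
For a weight $\la=(\De,\rho)$ put
\begin{equation}\label{entries}
x=\De-\frac d2,\qquad y_i=|\ell_i|+\frac d2-i,\qquad i=1,\dots,r .
\end{equation}
The $y_i$ are nonnegative and strictly decreasing. We call the unordered list $\{|x|,y_1,\dots,y_r\}$ the {\bf entries} of $\la$. By Harish-Chandra's theorem, two primaries on which the centre of the enveloping algebra acts by the same character have the same entries. The next lemma is a form of the Casselman--Osborne argument \cite{CO}.

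\begin{lemma}\label{linkage}
Suppose that $H^1(Z)_\la\ne0$. Then, for some $m\ge1$, the module $Z$ contains a primary of weight $\la'=(\De-m,\rho')$ with the same entries as $\la$ and with $\rho'\subset\Sym^m\bC^d\otimes\rho$.
\end{lemma}
\begin{proof}
Let $Y$ be a nontrivial cocycle. Adjoin to $Z$ a multiplet $v$ of weight $\la$ with $K_av=Y_a$, together with its free derivatives. The cocycle condition makes the result a module $Z'$, with $Z'/Z=\Ver(\la)$.

The centre preserves the finite-dimensional eigenspaces of $D$. Let $\pi$ be the projection of $Z'$ onto its generalized eigenspace for the character of $\Ver(\la)$. Then $\pi$ commutes with $\gg$, and $\pi v-v\in Z$. Since $Y$ is nontrivial, $K_a\pi v\ne0$. Take the largest $m$ for which the vectors $K_{a_1}\cdots K_{a_m}\pi v$ are not all zero. Any irreducible multiplet in their span has the required properties.
\end{proof}

\begin{lemma}\label{shadow}
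Let $(\De,\rho)$ be the weight of a long unitary multiplet, with $\De$ an integer. Then $H^1(Z)_{(d-\De,\rho^*)}=0$ for every module $Z$.
\end{lemma}
\begin{proof}
Let $x$ and $y_i$ refer to $(\De,\rho)$. The weight $(d-\De,\rho^*)$ has the same entries. If the claim fails, Lemma \ref{linkage} gives a weight $\la'$ with these entries and with $x'<-x$.

The numbers $y_1,\dots,y_p$ decrease in steps of one, and they differ from $x$ by integers. The strict unitarity bound gives $x\ge y_p$. The only exception is a scalar with $d$ odd and $x=-1/2$, for which $|x|=y_r$. So either $x>y_1$, or $|x|$ is one of the $y_i$.

If $x>y_1$, then $x$ is the largest entry and $x'<-x$ is impossible. Otherwise $|x|$ is a repeated entry. Since the $y_i'$ are distinct, this forces $|x'|=|x|$. Then $x'<-x$ requires $x<0$, so we are in the exceptional case. There $\la'$ is a scalar and $m=1$, which contradicts $\rho'\subset\bC^d$.
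\end{proof}

\ssb{Duality and free resolutions}
Let $Z^\vee$ be the contragredient module. It is the graded dual of $Z$, with the roles of $\pa_a$ and $K_a$ exchanged. It has the same dimensions as $Z$, the operation respects tensor products, and irreducible modules are isomorphic to their contragredients.

Put $H_i(Z)={\rm Tor}_i^{\bC[\pa]}(\bC,Z)$. It is computed by the Koszul complex $\Lambda^i\bC^d\otimes Z$, in which $\Lambda^i\bC^d$ has dimension $i$. This complex for $Z^\vee$ is the graded dual of the complex which defines $H^1(Z)$. Hence $H^1(Z)_\la=0$ whenever $H_1(Z^\vee)$ vanishes in dimension $\De$. We also use that the tensor product of a free $\bC[\pa]$-module with any module is free, so that its $H_i$ vanish for $i\ge1$.

\begin{lemma}\label{operator}
Let $U$ be a long multiplet or an ordinary current, and let $Z$ be a module all of whose dimensions are positive. Then $H^1(Z\otimes U)_\la=0$ for every $\la$.
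\end{lemma}
\begin{proof}
We show that $H_1(Z^\vee\otimes U)=0$. If $U$ is long, it is free and there is nothing to prove. If $U$ is an ordinary current, the injectivity of the symbol of $E^*$ gives a free resolution
$$
0\to\bC[\pa]\otimes\rho_1\to\bC[\pa]\otimes\rho\to U\to0 ,
$$
where $\rho_1$ is the type of the divergence. So $H_1(Z^\vee\otimes U)$ is the kernel of $E^*(\pa):Z^\vee\otimes\rho_1\to Z^\vee\otimes\rho$.

By Cramer's rule, the components of an element of this kernel are annihilated by all maximal minors of the matrix $E^*(\pa)$. These minors have no common complex zero except the origin. By the Nullstellensatz, the components are annihilated by all monomials in $\pa$ of sufficiently high degree.

If the kernel were nonzero, $Z^\vee$ would thus contain a nonzero vector annihilated by all $\pa_a$. The $K_a$ act nilpotently on it, so it would generate a finite-dimensional submodule. On this submodule $D$ has trace zero, which contradicts the positivity of the dimensions.
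\end{proof}

\begin{lemma}\label{odd}
If $d$ is odd and $\De>(3d-1)/2$, then $H^1(\Sym^k\cW)_\la=0$ for all $k\ge1$.
\end{lemma}
\begin{proof}
We first check that $\cW$ is irreducible; compare \cite{GH}. It is generated by the Weyl tensor, or by the Cotton tensor if $d=3$. Every nonzero submodule contains a primary, and every primary has the entries of the generator. So it suffices to exclude other primaries.

For $d=3$ the only candidate is a vector of dimension four. This would be the divergence of the Cotton--York tensor, which vanishes. For $d\ge5$ the entries are $d/2+1$, $d/2$ and $d/2-2,d/2-3,\dots,1/2$. The derivatives of $h$ contain only tensors with at most two rows and with $\ell_1+\ell_2\equiv\De$ modulo $2$. The weights $(\De;\ell_1,\ell_2)$ with these entries, at most two rows and $\De\ge2$ are
$$
(2;2,2),\qquad(d-2;2,2),\qquad(d;2,0),\qquad(d+1;1,0).
$$
For odd $d$ the last three have the wrong parity. Hence $\cW$ is irreducible and $\cW^\vee\cong\cW$.

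The transpose of the map $\ze\mapsto\de^0_\ze h$ gives an exact sequence of graded $\bC[\pa]$-modules
$$
0\to\cW\to F_1\to F_0\to\gg^*\to0 .
$$
Here $F_1$ and $F_0$ are the free modules of linear jet polynomials in $h$ and in $\ze$. It follows that $H_i(\cW\otimes Z)=H_{i+2}(\gg^*\otimes Z)$ for every module $Z$ and every $i\ge1$. Applying this $k$ times, we get
$$
H_1(\cW^{\otimes k})=H_{2k+1}\big((\gg^*)^{\otimes k}\big).
$$
The right side vanishes unless $2k+1\le d$. The dimensions in $\gg^*$ are $-1$, $0$ and $1$, so the right side is concentrated in dimensions at most $3k+1\le(3d-1)/2$. Since $\Sym^k\cW$ is a direct summand of $\cW^{\otimes k}$, the lemma follows.
\end{proof}

\end{document}
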